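# A short proof of the orbital stability of black solitons for quasilinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Le Quiniou's stability theorem for black solitons under the Vakhitov–Kolokolov condition by completing squares, and we improve its exponent from $1/8$ to $1/2$. The proof uses no minimizing sequences, no spectral theory and no orthogonality conditions.

## 1. The result

Consider
$$i\partial_t\Psi+\partial_x^2\Psi+\Psi N[|\Psi|^2]=0,\qquad N[\sigma]=f(\sigma)+\kappa h'(\sigma)\,\partial_x^2h(\sigma).\tag{QLS}$$
Put $F(\sigma)=\int_\sigma^{r_0^2}f$. As in [LQ], we assume that $f,h\in C^\infty([0,\infty);\mathbb R)$, that $f(r_0^2)=0$, and that
$$1+2\kappa\sigma h'(\sigma)^2>0\ \text{ on }[0,r_0^2],\qquad F>0\ \text{ on }[0,r_0^2),\qquad F''(r_0^2)>0.\tag{H}$$
On $X=\{u\in H^1_{\rm loc}(\mathbb R):u'\in L^2,\ |u|^2-r_0^2\in L^2\}$, the distance, energy and untwisted momentum are
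$$d(u,v)^2=\|u'-v'\|_2^2+\big\||u|-|v|\big\|_2^2+|u(0)-v(0)|^2,$$
$$E(u)=\int |u'|^2+F(|u|^2)+\frac\kappa2\big(\partial_xh(|u|^2)\big)^2,$$
$$\mathcal P(u)=\lim_{L\to\infty}\Big(\int_{-L}^L\operatorname{Im}(\bar uu')-r_0^2[\arg u]_{-L}^L\Big)\in\mathbb R/2\pi r_0^2\mathbb Z .$$
A nonvanishing $u=\rho e^{i\theta}$ also has the real-valued momentum $P(u)=\int(\rho^2-r_0^2)\theta'$. This is the sign convention of [LQ, Section 3].

Let $U$ be the kink, that is, the odd increasing stationary solution. Let $u_c(x-ct)$, for small $c>0$, be the branch of gray solitons issuing from it, and put $P_\kappa(c)=P(u_c)$. These objects are described in Sections 2 and 3.

**Theorem.** *Assume (H) and $P_\kappa'(0)<0$. There are $\varepsilon_0,K>0$ with the following property. Let $0<T\le\infty$, and let $\Psi\in C([0,T);U+H^1)$ be a solution of (QLS) that conserves $E$ and $\mathcal P$. If $\varepsilon=d(\Psi(0),U)\le\varepsilon_0$, there are $z,\varphi\in C^\infty([0,T);\mathbb R)$ such that*
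$$|z'(t)|+|\varphi'(t)|+d\big(e^{-i\varphi(t)}\Psi(\cdot+z(t),t),\,U\big)\le K\varepsilon^{1/2}\qquad(0\le t<T).\tag{1}$$

The conservation laws are part of the well-posedness hypothesis of [LQ, Theorem 1.2]. So the theorem covers all the solutions considered there, for every $s\ge1$.

Two points in the printed statement of that theorem need comment.

* Smallness of $\varepsilon$ is implicit there. Without it, the inequality fails at $t=0$ when $\|\partial_x\Psi(0)\|_2$ is large.
* The distance is printed as $d(\Psi,e^{i\varphi}U(\cdot-z))$. Its two integral terms equal those in (1). Its pointwise term must be evaluated at the soliton's position, as in (1) and in the estimate that [LQ, Proposition 3.15] provides. The appendix shows that the statement is false if this term is kept at the fixed point $x=0$.

### Previous results

The slope criterion for dark solitons is due to Barashenkov [B]. Lin [L] proved it for semilinear gray solitons. Stability of the Gross–Pitaevskii kink was proved by Béthuel, Gravejat, Saut and Smets [BGSS], who introduced $\mathcal P$, and by Gérard and Zhang [GZ]. For that equation, Gravejat and Smets [GS] obtained a linear bound in a weighted metric, and asymptotic stability.

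Under the slope condition alone, stability of the kink is due to Chiron [C] for $\kappa=0$, and to Le Quiniou [LQ] in general, with exponent $1/8$. Both minimize a Lyapunov functional at fixed $\min|u|$. The infimum is not attained, so they identify the weak limit of a minimizing sequence, which has a plateau, and estimate the energy and momentum lost at infinity. I know of no other proof in this generality, although I could not search the literature.

### What is new

1. The whole variational analysis is replaced by one pointwise inequality (Lemma 2). It compares $u$ with the gray soliton *having the same minimum modulus*.
2. Closeness to the orbit follows from a scalar linear ODE and a short estimate on the phase (Proposition 3).
3. The functions $z,\varphi$ are obtained by interpolating between integer times.
4. The exponent improves to $1/2$.

Several ingredients are borrowed. Completing the square in a one-dimensional energy is the Bogomolny and Modica–Mortola device. Pointwise bounds of momentum by energy appear in [BGS]. The role of $E-cP$ is classical [GSS]. The plan of first controlling $\min|u|$, and then using the first-order equation of the kink, comes from [C, LQ]. No result of these papers is used in the proof.

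## 2. Notation

Replacing $\Psi,f,h$ by $\Psi/r_0$, $f(r_0^2\,\cdot)$, $h(r_0^2\,\cdot)/r_0$, we assume $r_0=1$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $f,h,\kappa$.

By (H) and Taylor's formula, there is $r_1>1$ such that, for $|r|\le r_1$,
$$a(r):=1+2\kappa r^2h'(r^2)^2>0,\qquad F(r^2)=(1-r^2)^2q(r)^2,$$
where $q$ is smooth, even and positive. Set
$$g(r)=\frac{(1-r^2)q(r)}{\sqrt{a(r)}},\qquad \gamma(r)=2rq(r).$$
Then
$$F(r^2)=ag^2,\qquad \tfrac14(r-r^{-1})^2=ag^2/\gamma^2.\tag{2}$$

**The kink.** It is the solution of $U'=g(U)$ with $U(0)=0$. Indeed, differentiating $a(U)U'^2=F(U^2)$ gives $U''+UN[U^2]=0$. We have $U'>0$. Since $g'(1)<0$, the functions $1-U^2$, $U'$, $U''$ and $N[U^2]$ decay exponentially. The energy of the kink is
$$E_0:=E(U)=4\int_0^1ag\,dr .$$

**Polar form.** For $u\in X$ put $\rho=|u|\in1+H^1$. Let $\omega=u/\rho$, with $\omega=1$ at zeros of $u$, and let $j=\operatorname{Im}(\bar\omega u')$. Since $u'$ and $\rho'$ vanish almost everywhere on $\{u=0\}$,
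$$u'=\omega(\rho'+ij)\quad\text{a.e.}$$
Where $u=\rho e^{i\theta}\ne0$, we have $j=\rho\theta'$. If $\rho\le r_1$, then
$$E(u)=\int e,\qquad e=a(\rho)\big(\rho'^2+g(\rho)^2\big)+j^2.\tag{3}$$

**Momentum.** If a bounded interval $I=(x_-,x_+)$ contains all zeros of $u$, then integrating $\theta'=j/\rho$ outside $I$ gives
$$\mathcal P(u)=\int_I\rho j+\int_{\mathbb R\setminus I}(\rho-\rho^{-1})j+\arg u(x_-)-\arg u(x_+)\pmod{2\pi}.$$
In particular $\mathcal P(u)\equiv P(u)=\int(\rho-\rho^{-1})j$ if $u$ has no zeros.

Suppose that $\rho-|U|$ has norm at most $U(1)/2$ in both $L^2$ and $L^\infty$. Then we may take $I=(-1,1)$, and Cauchy–Schwarz gives
$$\mathcal P(u)=\arg u(-1)-\arg u(1)+O(\|\rho j\|_2)\pmod{2\pi}.\tag{4}$$

Finally, let $p(u)$ be the distance from $\mathcal P(u)$ to $\pi$ in $\mathbb R/2\pi\mathbb Z$, and put
$$\Lambda(u)=|E(u)-E_0|+p(u)^2.$$
This quantity is conserved, and it is invariant under translations and constant phase changes.

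## 3. The slope condition controls the minimum modulus

We have $\gamma(0)=0$, $\gamma'(0)>0$, and $\gamma>0$ on $(0,r_1]$. So every sufficiently small $\mu_*\in(0,1)$ satisfies
$$\gamma'>0\ \text{ on }[0,\mu_*],\qquad \gamma>c_*:=\gamma(\mu_*)\ \text{ on }(\mu_*,r_1].\tag{5}$$

A travelling wave solves $icu'=u''+uN[|u|^2]$. Take the real scalar product of this equation with $iu$ and with $u'$, and integrate from infinity. This gives
$$j=\tfrac c2(\rho-\rho^{-1}),\qquad \rho'^2=g(\rho)^2\big(1-c^2/\gamma(\rho)^2\big).$$
For $c=\gamma(\mu)$ with $0<\mu\le\mu_*$, the gray soliton $u_c$ is the solution whose modulus descends from $1$ to the simple turning point $\mu$ and returns symmetrically. By (2),
$$P_\kappa(c)=\int_\mu^1\frac{4c\,ag}{\gamma\sqrt{\gamma^2-c^2}}\,dr.\tag{6}$$

**Lemma 1.** *The function $P_\kappa$, extended by $P_\kappa(0)=\pi$, is differentiable at $0$. For $c=\gamma(\mu)$ with $0<\mu\le\mu_*$,*
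$$4\int_\mu^1ag\sqrt{1-c^2/\gamma^2}\,dr=E_0-\int_0^cP_\kappa(s)\,ds.\tag{7}$$

*Proof.* By (5), the domain of integration in (6) is $\{r\in(0,1):\gamma(r)>c\}$. So (7) follows from Tonelli's theorem and
$$\int_0^{\min(c,\gamma)}\frac{s\,ds}{\gamma\sqrt{\gamma^2-s^2}}=1-\sqrt{(1-c^2/\gamma^2)_+}.$$

Next, substitute $s=\gamma(r)$ on $[0,\mu_*]$. The function $4ag/\gamma'$ is smooth and even, and equals $2$ at $0$. Hence $4ag\,dr=(2+s^2m(s))\,ds$ with $m$ continuous, and (6) becomes
$$P_\kappa(c)=2\arccos\frac c{c_*}+c\int_0^{\sqrt{c_*^2-c^2}}m\big(\sqrt{c^2+\tau^2}\big)\,d\tau+c\int_{\mu_*}^1\frac{4ag\,dr}{\gamma\sqrt{\gamma^2-c^2}}.$$
Both integrals have finite limits as $c\to0$, which proves the first assertion. ∎

Although we do not need it, this also gives the explicit criterion. We get $P_\kappa'(0)=-2/c_*+\int_0^{c_*}m+\int_{\mu_*}^14ag/\gamma^2$, and letting $\mu_*\to0$ yields
$$P_\kappa'(0)=-\frac8{3g(0)}+\int_0^1\frac{(1-r^2)^2}{r^2}\Big(\frac1{g(r)}-\frac1{g(0)}\Big)dr .$$

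We now use the hypothesis $P'_\kappa(0)<0$, for the only time. Put $\beta=-P_\kappa'(0)/2>0$, and fix $\mu_*$ so small that (5) holds and
$$P_\kappa(c)\le\pi-\beta c\qquad(0<c\le c_*).\tag{8}$$
Define
$$\mathcal A=\{u\in X:\ \inf|u|\le\mu_*,\ \ \sup|u|\le r_1\}.$$

**Lemma 2.** *If $u\in\mathcal A$, then $\mu:=\min|u|\lesssim\Lambda(u)^{1/2}$.*

*Proof.* We may assume $\mu>0$. Choose $c=\gamma(\mu)$, so that $\gamma(\rho)\ge c$ everywhere by (5). Using (2), (3), and twice the inequality $A^2+B^2\ge2|AB|$, we get
$$e-c\,\big|(\rho-\rho^{-1})j\big|\ \ge\ a\Big(\rho'^2+g^2\big(1-c^2/\gamma^2\big)\Big)\ \ge\ 2a|g|\sqrt{1-c^2/\gamma^2}\;|\rho'|,$$
where $a,g,\gamma$ are evaluated at $\rho$. Integrate over $\mathbb R$. Since $\rho$ goes from $1$ to $\mu$ and back, (7) and (8) give
$$E(u)-c|P(u)|\ \ge\ E_0-\int_0^cP_\kappa\ \ge\ E_0-\pi c+\tfrac\beta2c^2 .$$
The number $P(u)$ lies at distance $p(u)$ from an odd multiple of $\pi$, so $|P(u)|\ge\pi-p(u)$. Therefore
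$$E(u)-E_0\ \ge\ \tfrac\beta2c^2-c\,p(u)\ \ge\ \tfrac\beta4c^2-\tfrac1\beta\,p(u)^2 .$$
Since $c=2\mu q(\mu)\gtrsim\mu$, the lemma follows. ∎

## 4. Distance to the orbit

**Proposition 3.** *There is $\delta_0\in(0,1)$ with the following property. If $u\in\mathcal A$ and $\Lambda(u)\le\delta^4$ with $0\le\delta\le\delta_0$, then $d(e^{-i\varphi}u(\cdot+z),U)\lesssim\delta$ for some $z,\varphi\in\mathbb R$.*

*Proof.* Translate $u$ so that $\rho(0)=\mu=\min\rho$. By Lemma 2, $\mu\lesssim\delta^2$. Put $R=\rho'-\operatorname{sgn}(x)g(\rho)$. Then
$$e=a(\rho)R^2+j^2+2\operatorname{sgn}(x)\,(ag)(\rho)\,\rho',$$
and integration gives
$$\int a(\rho)R^2+j^2=E(u)-E_0+4\int_0^\mu ag\,dr\lesssim\delta^2.\tag{9}$$

*The modulus.* On $(0,\infty)$ the function $w=\rho-U$ solves
$$w'=B(\rho,U)\,w+R,\qquad w(0)=\mu,$$
where $B(r,s)=\frac{g(r)-g(s)}{r-s}$ extends continuously to $[0,r_1]^2$. For every $r\in[0,r_1]$,
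$$B(r,1)=-(1+r)q(r)/\sqrt{a(r)}<0 .$$
Since $U(x)\to1$, there are $\lambda,L>0$, independent of $u$, such that $B(\rho,U)\le-\lambda$ for $x\ge L$. As $B$ is bounded, Duhamel's formula gives
$$|w(x)|\lesssim\mu e^{-\lambda x}+\int_0^xe^{-\lambda(x-y)}|R(y)|\,dy .$$
Young's inequality and (9) yield $\|w\|_2\lesssim\delta$, and the equation then yields $\|w'\|_2\lesssim\delta$. The same argument applies to $u(-x)$, so
$$\big\|\rho-|U|\big\|_{H^1(\mathbb R)}\lesssim\delta.\tag{10}$$
For small $\delta_0$, it follows that $\rho\ge U(1)/2$ on $\{|x|\ge1\}$ and that (4) applies.

*The phase on each half-line.* Multiply $u$ by a constant phase so that $\omega(1)=1$. On $(0,\infty)$,
$$u'-U'=\omega(w'+ij)+(\omega-1)U'.$$
The first term is $O(\delta)$ in $L^2$ by (9) and (10). We show the same for the second.

For $x\ge1$ we have $|\omega'|=|j|/\rho$, so $|\omega(x)-1|\lesssim\delta\sqrt x$. This suffices on $(1,\infty)$, because $U'$ decays exponentially.

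On $[0,1]$, the function $\rho-\operatorname{Re}u$ is nonnegative and vanishes at $1$. Hence
$$0\ge\int_0^1(\rho-\operatorname{Re}u)'=\int_0^1\tfrac12(U'+w')|\omega-1|^2+j\operatorname{Im}\omega .$$
Since $|\omega-1|\le2$, this implies
$$\tfrac12\int_0^1U'|\omega-1|^2\le\int_0^1(|w'|+|j|)\,|\omega-1|\lesssim\delta\,\|\omega-1\|_{L^2(0,1)} .$$
As $\min_{[0,1]}U'>0$, we obtain $\|\omega-1\|_{L^2(0,1)}\lesssim\delta$.

This proves the first of the two bounds
$$\|u'-U'\|_{L^2(0,\infty)}\lesssim\delta,\qquad\|u'+\omega(-1)U'\|_{L^2(-\infty,0)}\lesssim\delta .$$
The second is the same argument applied to $\overline{\omega(-1)}\,u(-x)$.

*Matching the phases.* By (4), (9) and $p(u)\le\delta^2$, we have $|\omega(-1)+1|\lesssim\delta$. Hence $\|u'-U'\|_2\lesssim\delta$. Together with (10) and $|u(0)-U(0)|=\mu$, this gives $d(u,U)\lesssim\delta$. ∎

## 5. Upper bounds near the kink

Multiplication by a function $b$ is bounded on $H^1(\mathbb R)$, and hence on $H^{-1}(\mathbb R)$, with norm $\lesssim\|b\|_\infty+\|b'\|_2$. In particular, $u\mapsto u''+uN[|u|^2]$ is continuous from $U+H^1$ to $H^{-1}$. So the solution in the theorem satisfies $\Psi-U\in C^1([0,T);H^{-1})$.

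**Lemma 4.** *If $u\in X$ and $\varepsilon=d(u,U)$ is small enough, then*
$$\inf|u|<\mu_*,\qquad\sup|u|<r_1,\qquad\Lambda(u)\lesssim\varepsilon^2,\qquad\big\|u''+uN[|u|^2]\big\|_{H^{-1}}\lesssim\varepsilon .$$

*Proof.* The function $\rho-|U|$ is $O(\varepsilon)$ in $L^2$, and its derivative is $O(1)$ in $L^2$. So it is $O(\sqrt\varepsilon)$ in $L^\infty$. This gives the first two claims and allows us to use (4).

Put $v=u-U$ and $\eta=\rho^2-U^2=2U\operatorname{Re}v+|v|^2$. By Cauchy–Schwarz,
$$|v(x)|\le\varepsilon\big(1+\sqrt{|x|}\big).\tag{11}$$
Therefore $\frac12\eta'+i\rho j=\bar uv'+\bar vU'$ is $O(\varepsilon)$ in $L^2$, and so $\|\eta\|_{H^1}\lesssim\varepsilon$. Since $u(\pm1)=\pm U(1)+O(\varepsilon)$, formula (4) gives $p(u)\lesssim\varepsilon$.

For $0\le\tau\le1$ let $N_\tau=N[U^2+\tau\eta]$. For each of $G=f,h,h'$, the chain rule gives $\|G(U^2+\tau\eta)-G(U^2)\|_{H^1}\lesssim\varepsilon$. By the multiplication bound,
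$$\|N_\tau-N_0\|_{H^{-1}}\lesssim\varepsilon.\tag{12}$$
Using $U''=-UN_0$, we have the two identities
$$u''+uN_1=v''+vN_0+u(N_1-N_0),$$
$$\begin{aligned}E(u)-E_0&=\int\big(|v'|^2+2U'\operatorname{Re}v'\big)-\int_0^1\langle N_\tau,\eta\rangle\,d\tau\\&=\int\big(|v'|^2-N_0|v|^2\big)-\int_0^1\langle N_\tau-N_0,\eta\rangle\,d\tau .\end{aligned}$$
By (11), (12) and the exponential decay of $N_0$, the first expression is $O(\varepsilon)$ in $H^{-1}$ and the second is $O(\varepsilon^2)$. ∎

## 6. Proof of the theorem

**The solution stays near the orbit.** Take $\varepsilon_0$ small. By Lemma 4 and conservation, $\Psi(0)\in\mathcal A$ and $\Lambda(\Psi(t))\le\delta^4$ for all $t$, where $\delta=C\varepsilon^{1/2}$.

The set $J=\{t:\Psi(t)\in\mathcal A\}$ is closed in $[0,T)$, because $\Psi$ is continuous with values in $L^\infty$. For $t\in J$, Proposition 3 gives $z_t,\varphi_t$ such that
$$d\big(e^{-i\varphi_t}\Psi(\cdot+z_t,t),U\big)\lesssim\delta.\tag{13}$$
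By Lemma 4, both inequalities defining $\mathcal A$ are then strict at time $t$. So $J$ is also open, and (13) holds on all of $[0,T)$.

**The parameters move slowly.** By (QLS), (13) and Lemma 4, we have $\|\partial_t\Psi\|_{H^{-1}}\lesssim\delta$. For $|t-s|\le1$, it follows that $\|\partial_x\Psi(t)-\partial_x\Psi(s)\|_{H^{-2}}\lesssim\delta$. Put $y=z_t-z_s$ and $\alpha=\varphi_t-\varphi_s$. Then (13) gives
$$\|e^{i\alpha}U'(\cdot-y)-U'\|_{H^{-2}}\lesssim\delta .$$
Since $\int U'=2$, the Fourier transform of $U'$ is bounded away from zero on some interval $[-\ell,\ell]$. By Plancherel,
$$\|e^{i\alpha}U'(\cdot-y)-U'\|_{H^{-2}}^2\gtrsim\int_{-\ell}^{\ell}|e^{i(\alpha-y\xi)}-1|^2d\xi=4\ell\Big(1-\cos\alpha\,\frac{\sin\ell y}{\ell y}\Big).\tag{14}$$
Because $-\frac12<\frac{\sin x}x\le1$, both factors in the last product must be $1-O(\delta^2)$. Hence
$$|z_t-z_s|+|e^{i\varphi_t}-e^{i\varphi_s}|\lesssim\delta\qquad(|t-s|\le1).\tag{15}$$

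**Interpolation.** For integers $1\le k<T$, successively adjust $\varphi_k$ by multiples of $2\pi$ so that $|\varphi_k-\varphi_{k-1}|\le\pi$. If $k<T\le k+1$, put $(z_{k+1},\varphi_{k+1})=(z_k,\varphi_k)$. Fix a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. For $t\in[k,k+1]\cap[0,T)$, define
$$z(t)=z_k+\chi(t-k)(z_{k+1}-z_k),\qquad\varphi(t)=\varphi_k+\chi(t-k)(\varphi_{k+1}-\varphi_k).$$
These functions are smooth, and (15) gives
$$|z'(t)|+|\varphi'(t)|+|z(t)-z_t|+|e^{i\varphi(t)}-e^{i\varphi_t}|\lesssim\delta .$$
Finally, for $u\in X$, $|y|\le1$ and $|\zeta|=1$, the triangle inequality through $\zeta U(\cdot+y)$ and (11) give
$$d(\zeta u(\cdot+y),U)\lesssim d(u,U)+|y|+|\zeta-1| .$$
So (13) remains true with $(z(t),\varphi(t))$ in place of $(z_t,\varphi_t)$. This proves (1). ∎

## Appendix. The pointwise term must follow the soliton

This appendix is not used in the proof. It shows that $\inf_{z,\varphi}d(\Psi(t),e^{i\varphi}U(\cdot-z))$, with the pointwise term at $x=0$, need not stay small.

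Take the Gross–Pitaevskii case $\kappa=0$, $f(\sigma)=1-\sigma$, where $P_0'(0)=-2\sqrt2$. The soliton
$$S_\alpha(x)=e^{i\alpha}\big(\cos\alpha-i\sin\alpha\,\tanh(x\sin\alpha/\sqrt2)\big)$$
has speed $\sqrt2\cos\alpha$. It tends to $e^{2i\alpha}$ at $-\infty$ and to $1$ at $+\infty$. Moreover $S_{\pi/2}=U$ and $\|S_\alpha'\|_2^2+\|1-|S_\alpha|\|_2^2\lesssim\alpha^3$.

We use the classical explicit multi-solitons ([ZS]; [FT, Part I, Chapter II]). Given finitely many distinct $\alpha_k\in(0,\pi/2)$, with $c_k=\sqrt2\cos\alpha_k$, there are a global solution $\Phi$ and constants $b_k$ such that
$$\Phi(t)-\prod_kS_{\alpha_k}(\cdot-c_kt-b_k)$$
belongs to $C(\mathbb R;H^s)$ for every $s$ and tends to $0$ in $H^1$ as $t\to-\infty$.

For large $n$, take $\alpha_0=\frac\pi2-\frac1n$, and take $\alpha_1>\dots>\alpha_{2n}>0$ of size $O(1/n)$ with
$$\alpha_1+\dots+\alpha_n=\tfrac\pi2+\tfrac1n,\qquad\alpha_{n+1}+\dots+\alpha_{2n}=\tfrac\pi2 .$$
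Then $0<c_0<\dots<c_{2n}$. Also $2\sum\alpha_k=3\pi$, so $\Phi(t)\in U+H^s$. Put $\Psi(x,t)=\Phi(x-c_0\tau+b_0,t-\tau)$, and let $\tau\to\infty$ with $n$ fixed.

At $t=0$, soliton $0$ is at the origin and the others are far to its left and far apart. So $d(\Psi(0),U)\lesssim1/n$ for large $\tau$.

Choose $\lambda\in(0,1)$ with $c_n<c_0/\lambda<c_{n+1}$. At time $t=(1-\lambda)\tau$, soliton $k$ is at $y_k=(c_0-\lambda c_k)\tau+b_k-b_0$. This tends to $+\infty$ for $k\le n$ and to $-\infty$ for $k>n$. Hence
$$\Psi(0,t)\to e^{2i(\alpha_0+\dots+\alpha_n)}=1,\qquad\limsup_{\tau\to\infty}\|\partial_x\Psi(t)-U'(\cdot-y_0)\|_2\lesssim1/n .$$
If $d(\Psi(t),e^{i\varphi}U(\cdot-z))$ were small, (14) would force $z-y_0$ and $e^{i\varphi}-1$ to be small. Then $e^{i\varphi}U(-z)$ would be close to $-1$ while $\Psi(0,t)$ is close to $1$, a contradiction.

So the distance with its pointwise term at $x=0$ exceeds a fixed positive constant at some time, for data arbitrarily close to $U$.

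## References

References other than [LQ] are quoted from memory.

* [B] I. V. Barashenkov, *Stability criterion for dark solitons*, Phys. Rev. Lett. 77 (1996).
* [BGS] F. Béthuel, P. Gravejat, J.-C. Saut, *Existence and properties of travelling waves for the Gross–Pitaevskii equation*, Contemp. Math. 473 (2008).
* [BGSS] F. Béthuel, P. Gravejat, J.-C. Saut, D. Smets, *Orbital stability of the black soliton for the Gross–Pitaevskii equation*, Indiana Univ. Math. J. 57 (2008).
* [C] D. Chiron, *Stability and instability for subsonic traveling waves of the nonlinear Schrödinger equation in dimension one*, Anal. PDE 6 (2013).
* [FT] L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.
* [GS] P. Gravejat, D. Smets, *Asymptotic stability of the black soliton for the Gross–Pitaevskii equation*, Proc. London Math. Soc. 111 (2015).
* [GSS] M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry I*, J. Funct. Anal. 74 (1987).
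* [GZ] P. Gérard, Z. Zhang, *Orbital stability of traveling waves for the one-dimensional Gross–Pitaevskii equation*, J. Math. Pures Appl. 91 (2009).
* [L] Z. Lin, *Stability and instability of traveling solitonic bubbles*, Adv. Differential Equations 7 (2002).
* [LQ] E. Le Quiniou, *Orbital stability of black solitons for quasilinear Schrödinger equations with nonzero conditions at infinity*, arXiv, May 2026.
* [ZS] V. E. Zakharov, A. B. Shabat, *Interaction between solitons in a stable medium*, Sov. Phys. JETP 37 (1973).
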